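\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{step}{Step}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\n}{\left\Vert\cdot\right\Vert}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
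\newcommand{\uS}{\mathcal{S}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Smoothness in dense subspaces without biorthogonal systems]{Smoothness in dense subspaces\\ without biorthogonal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dantas, H\'ajek, and Russo proved that the linear span of a fundamental biorthogonal system carries smooth bumps, smooth partitions of unity, and many smooth and polyhedral norms. We determine which Banach spaces have a dense subspace with these properties. Every Banach space has a dense subspace with a bump and partitions of unity that are $C^\infty$-smooth and locally depend on finitely many coordinates (LFC). If the space, or merely a dense subspace of it, has an LUR norm, then one can also arrange that polyhedral LFC norms, $C^\infty$-smooth LFC norms, and $C^1$-smooth LUR norms are dense. This hypothesis is necessary for the full conclusion, and it is strictly weaker than the existence of a fundamental biorthogonal system. We also construct, in {\sf ZFC}, a space $C(K)$ no dense subspace of which has an equivalent norm that is G\^ateaux smooth, strictly convex, or LFC. This answers in the negative the question whether every Banach space has a dense subspace with a $C^k$-smooth norm.
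\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Smooth functions are scarce on most Banach spaces. A single $C^1$-smooth bump forces the space to be Asplund, and higher smoothness is more restrictive still; see \cite{DGZ, HJ}. These obstructions rely on completeness, and they may disappear on a dense subspace. In a normed space of countable dimension, Vanderwerff \cite{V} found a $C^1$-smooth norm, H\'ajek \cite{H} a $C^\infty$-smooth LFC norm, and Deville, Fonf, and H\'ajek \cite{DFH} a polyhedral one. Dantas, H\'ajek, and Russo \cite{DHR20} then asked what happens without separability.

\begin{problem}[{\cite{DHR20}, \cite[Problem 1.1]{DHR}}]\label{Pb}
Given $k\in\N\cup\{\infty,\omega\}$, does every Banach space contain a dense subspace with an equivalent $C^k$-smooth norm?
\end{problem}

To our knowledge, the most general positive answer is \cite[Theorem A]{DHR}. It says that the linear span of a fundamental biorthogonal system has all the properties (i)--(v) listed in Theorem \ref{Th A} below, including the density of the norms. Later work produced larger smooth subspaces of $\ell_p(\Gamma)$ \cite{DHRp} and characterised the existence of polyhedral LFC norms by means of tilings \cite{DDRS}. However, some Banach spaces have no fundamental biorthogonal system (see \cite{HMVZ}).

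We replace biorthogonality by a metric condition that can always be met on a dense subspace. A family of sets is \emph{$r$-separated} if any two of its members are at distance at least $r$, and \emph{uniformly discrete} if it is $r$-separated for some $r>0$. We call a normed space \emph{$\sigma$-discretely compact} if it is covered by countably many uniformly discrete families of compact sets. This is a convenient form of the $\sigma$-local compactness studied by Stone \cite{Stone}.

\begin{mainth}\label{Th A}
Every normed space has a dense $\sigma$-discretely compact subspace, and the linear span of any biorthogonal system is $\sigma$-discretely compact. Every $\sigma$-discretely compact normed space $\Y$ has
\begin{enumerate}[\upshape(i)]
\item a $C^\infty$-smooth LFC bump,
\item locally finite, $\sigma$-uniformly discrete partitions of unity by $C^\infty$-smooth LFC functions.
\end{enumerate}
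If $\Y$ also has an LUR norm, then every equivalent norm on $\Y$ can be approximated by
\begin{enumerate}[\upshape(i)]\setcounter{enumi}{2}
\item polyhedral LFC norms,
\item $C^\infty$-smooth LFC norms,
\item $C^1$-smooth LUR norms.
\end{enumerate}
\end{mainth}

By Troyanski's renorming technique, the span of a fundamental biorthogonal system has an LUR norm (see \cite[Theorem 2.4(ii)]{DHR}). Hence Theorem \ref{Th A} contains \cite[Theorem A]{DHR}. Applying it to $\X$, or to a dense subspace of $\X$ with an LUR norm, we get the optimal form of that result.

\begin{corollary}\label{Cor: char}
Every Banach space $\X$ has a dense subspace satisfying \textup{(i)} and \textup{(ii)}. It has a dense subspace satisfying \textup{(i)--(v)} if and only if it has a dense subspace with an LUR norm.
\end{corollary}

In particular, all LUR renormable Banach spaces are covered. This is a proper gain: Proposition \ref{Prop: example} provides, in {\sf ZFC}, such a space that has neither a fundamental biorthogonal system nor a $C^1$-smooth norm.

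Since (i) and (ii) need no assumption on $\X$, one might expect the same of (iv). Our second theorem shows that this fails even for G\^ateaux smoothness.

\begin{mainth}\label{Th B}
There is, in {\sf ZFC}, a compact Hausdorff space $K$ with the following property. If $\Y$ is a dense subspace of $C(K)$ and $N$ is an equivalent norm on $\Y$, then $N$ is not LFC and $(\Y,N)$ contains an isometric copy of $(c_{00},\n_\infty)$. In particular, $N$ is neither G\^ateaux smooth nor strictly convex.
\end{mainth}

Thus Problem \ref{Pb} has a negative answer for every $k$. Banach spaces without smooth or strictly convex norms are classical, the examples of Day \cite{Day} and Haydon \cite{Haydon} being the closest to ours. It was also known that particular incomplete spaces, such as non-separable operator ranges in $\ell_1(\Gamma)$, have no $C^1$-smooth norm \cite{DHRp}. The new feature of Theorem \ref{Th B} is that it rules out all dense subspaces at once. Our space is large, as it is built inside $\ell_\infty(\beth_{\omega_1+1})$, and we do not know the least possible density of a counterexample.

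Section \ref{Sec: prelim} fixes the terminology and proves the first sentence of Theorem \ref{Th A}. Clauses (iii) and (iv) are proved in Section \ref{Sec: main}, clauses (i) and (ii) in Section \ref{Sec: partitions}, and clause (v) in Section \ref{Sec: LUR}. Section \ref{Sec: examples} contains the two examples and can be read independently of Sections \ref{Sec: main}--\ref{Sec: LUR}.

\section{Preliminary material}\label{Sec: prelim}
All normed spaces are real and non-zero, subspaces need not be closed, and all norms considered on a given space are equivalent. We write $\B_\Y$ and $\uS_\Y$ for the closed unit ball and the unit sphere of $\Y$. Approximation of norms is uniform on bounded sets. A norm is \emph{polyhedral} if every finite-dimensional section of its ball is a polytope. A \emph{bump} is a non-zero function with bounded support.

\subsection{Smooth and LFC functions}
A function $f$ is \emph{LFC} at $y$ if there are a neighbourhood $\U$ of $y$ and a bounded linear operator $T\colon\Y\to\R^n$ such that $f(z)$ depends only on $Tz$ for $z\in\U$. We say that $f$ is \emph{tame} at $y$ if, moreover, $f=G\circ T$ near $y$ with $G$ of class $C^\infty$ near $Ty$. For norms, these properties and smoothness are only required away from $0$.

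Tame functions are $C^\infty$-smooth and LFC. They are stable under products, locally finite sums, and division by non-vanishing tame functions. The set of points where a function is tame is open.

\subsection{LUR norms}
For a norm $N$ put
\[ Q_N(x,y)\coloneqq 2N(x)^2+2N(y)^2-N(x+y)^2\geq \big(N(x)-N(y)\big)^2. \]
The norm is \emph{locally uniformly rotund} (LUR) if $Q_N(x,x_k)\to0$ implies $x_k\to x$. If $N$ is LUR and $\n$ is any norm, then $(\n^2+tN^2)^{1/2}$ is LUR for every $t>0$. So LUR norms are dense as soon as one exists.

\begin{fact}\label{Fact: slices}
Let $\n$ be LUR, let $K\subseteq\uS_\Y$ be compact, and let $r>0$. There is $\delta>0$ such that $\|x-y\|<r$ whenever $x\in K$, $y\in\uS_\Y$, and $\|x+y\|>2-\delta$.
\end{fact}
\begin{proof}
Otherwise there are $x_k\in K$ and $y_k\in\uS_\Y$ with $\|x_k+y_k\|\to2$ and $\|x_k-y_k\|\geq r$. We may assume that $x_k\to x\in K$. Then $\|x+y_k\|\to2$, so $y_k\to x$, which is impossible.
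\end{proof}

\subsection{Triangular systems}
A \emph{biorthogonal system} is a family $\{e_\alpha;\p_\alpha\}_{\alpha\in\Gamma}$ in $\X\times\X^*$ with $\langle\p_\alpha,e_\beta\rangle=\delta_{\alpha,\beta}$. It is \emph{fundamental} if the $e_\alpha$ span a dense subspace. We call a transfinite sequence $(e_\alpha)_{\alpha<\tau}$ of unit vectors \emph{triangular} if
\[ d_\alpha\coloneqq\dist\big(e_\alpha,\spn\{e_\beta\}_{\beta<\alpha}\big)>0\qquad(\alpha<\tau). \]
The vectors of a biorthogonal system, normalised and well ordered in any way, are triangular. Moreover, every normed space contains a triangular sequence with dense span: keep choosing a unit vector outside the closed span of the previous ones for as long as this is possible. The first sentence of Theorem \ref{Th A} therefore follows from the next lemma.

\begin{lemma}\label{Lemma: triangular}
The linear span of a triangular sequence is $\sigma$-discretely compact.
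\end{lemma}
\begin{proof}
Fix $n,M\in\N$ and $q\in(\mathbb{Q}\setminus\{0\})^n$, and let $\rho\coloneqq\min_i|q_i|$. For each tuple $\alpha=(\alpha_1<\dots<\alpha_n)$ with all $d_{\alpha_i}\geq1/M$, consider the compact set
\[ K_\alpha\coloneqq\Big\{\sum_{i=1}^n a_ie_{\alpha_i}\colon |a_i-q_i|\leq\frac{\rho}{4nM}\text{ for all }i\Big\}. \]
It lies within $\rho/(4M)$ of its centre $c_\alpha\coloneqq\sum_i q_ie_{\alpha_i}$. Given two distinct tuples $\alpha,\beta$, let $j$ be the last index where they differ, say $\alpha_j>\beta_j$. Then
\[ c_\alpha-c_\beta\in q_je_{\alpha_j}+\spn\{e_\gamma\}_{\gamma<\alpha_j}, \]
so $\|c_\alpha-c_\beta\|\geq\rho/M$. Hence the sets $K_\alpha$ form a $\rho/(2M)$-separated family.

There are countably many triples $(n,M,q)$. A vector $\sum_{i=1}^n a_ie_{\alpha_i}$ with all $a_i\neq0$ is covered if we first take $M$ large and then $q$ close enough to $(a_i)_i$. One more family, consisting of $\{0\}$, completes the cover.
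\end{proof}

\section{Proof of the main result}\label{Sec: main}
Here we prove clauses (iii) and (iv) of Theorem \ref{Th A}. As in \cite{DHR}, we cut small slices off an LUR ball and then smooth the resulting body. In \cite{DHR} the interaction between the slices is controlled by an induction over coordinate subspaces, which is where biorthogonality enters. We arrange the slices in countably many layers instead. Each layer is locally finite because it comes from a uniformly discrete family. The depths of the layers tend to zero, so only finitely many layers matter near a given point. This last device is familiar from renormings based on countable boundaries \cite{H, DFH}.

\begin{proof}[Proof of Theorem \ref{Th A}\textup{(iii)} and \textup{(iv)}]
Since LUR norms are dense, it suffices to approximate an LUR norm $\n$. Fix $\e\in(0,1)$. For each $x\in\uS_\Y$ choose $\psi_x\in\uS_{\Y^*}$ with $\langle\psi_x,x\rangle=1$.

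\begin{step}Choice of the functionals.\end{step}
Intersecting the given compact sets with $\uS_\Y$, we cover $\uS_\Y$ by families $\K_m$ ($m\in\N$) of compact subsets of $\uS_\Y$, where $\K_m$ is $r_m$-separated. Apply Fact \ref{Fact: slices} with $r=r_m/3$ to each $K\in\K_m$, and split $\K_m$ into countably many subfamilies on each of which a single $\delta$ works. After relabelling, we have numbers $\delta_m>0$ such that
\begin{equation}\label{eq: slice}
x\in\bigcup\K_m,\quad y\in\uS_\Y,\quad\langle\psi_x,y\rangle>1-\delta_m\quad\Longrightarrow\quad\|x-y\|<r_m/3.
\end{equation}
Decreasing $\delta_m$, we may assume that $\delta_m\leq\e/m$.

Choose a finite $\delta_m/4$-net in each $K\in\K_m$, and let $E_m$ be the union of these nets. Put $J\coloneqq\{(m,x)\colon m\in\N,\ x\in E_m\}$. For $j=(m,x)\in J$, let
\[ u_j\coloneqq\frac{\psi_x}{1-\delta_m/2},\qquad a_j\coloneqq\frac{1-\delta_m}{1-\delta_m/2}\in(0,1). \]
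Define $P(y)\coloneqq\sup_{j\in J}|\langle u_j,y\rangle|$. For each $y\in\uS_\Y$ there is $(m,x)\in J$ with $\|x-y\|\leq\delta_m/4$, and then $\langle\psi_x,y\rangle\geq1-\delta_m/4$. Thus $P$ is a norm and
\begin{equation}\label{eq: P}
\|y\|<P(y)\leq(1-\e)^{-1}\|y\|\qquad(y\neq0).
\end{equation}

\begin{step}Local finiteness.\end{step}
\begin{claim}\label{Claim: finite}
For each $y\neq0$ there are a neighbourhood $\U$ of $y$, a finite set $J_0\subseteq J$, and $s<1$ such that
\[ |\langle u_j,z\rangle|\leq\min\{a_j,s\}\,P(z)\qquad(z\in\U,\ j\in J\setminus J_0). \]
\end{claim}
\begin{proof}[Proof of Claim \ref{Claim: finite}]
By \eqref{eq: P} there is $t\in(0,1)$ with $\|y\|<t^2P(y)$. Choose $m_0\in\N$ so that $1-\delta_m\geq t$ for $m>m_0$. Writing $\hat z\coloneqq z/\|z\|$, set
\begin{align*}
\U&\coloneqq\big\{z\neq0\colon\|z\|<t^2P(z),\ \|\hat z-\hat y\|<r_m/6\text{ for all }m\leq m_0\big\},\\
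J_0&\coloneqq\big\{(m,x)\in J\colon m\leq m_0,\ \dist(x,\{\hat y,-\hat y\})<r_m/2\big\}.
\end{align*}
An open ball of radius $r_m/2$ meets at most one member of $\K_m$, so $J_0$ is finite.

Let $z\in\U$ and $j=(m,x)\in J\setminus J_0$. If $m>m_0$, then
\[ |\langle\psi_x,z\rangle|\leq\|z\|\leq t(1-\delta_m)P(z), \]
so $|\langle u_j,z\rangle|\leq ta_jP(z)$. If $m\leq m_0$, then $\|x\pm\hat z\|>r_m/3$ for both signs. By \eqref{eq: slice}, $|\langle\psi_x,z\rangle|\leq(1-\delta_m)\|z\|$, so $|\langle u_j,z\rangle|\leq a_jP(z)$. Since $a_j$ depends only on $m$, we can take for $s$ the maximum of $t$ and the finitely many values of $a_j$ with $m\leq m_0$.
\end{proof}

\begin{step}The polyhedral norm.\end{step}
In the notation of the claim, $P=\max_{j\in J_0}|u_j|$ on $\U$. Hence $P$ is LFC, and the supremum defining it is always attained. The unit sphere of a finite-dimensional subspace is covered by finitely many such sets $\U$, so on that subspace $P$ is the maximum of finitely many $|u_j|$. Thus $P$ is polyhedral, and \eqref{eq: P} gives (iii).

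\begin{step}The smooth norm.\end{step}
For $j\in J$ take an even, convex, $C^\infty$-smooth function $\varrho_j\colon\R\to[0,\infty)$ that vanishes on $[-a_j,a_j]$ and satisfies $\varrho_j(1)=1$. The function
\[ \Phi\colon\Y\to[0,\infty],\qquad\Phi(y)\coloneqq\sum_{j\in J}\varrho_j(\langle u_j,y\rangle), \]
is even, convex, and lower semi-continuous. It vanishes on $(1-\e)\B_\Y$, because $\delta_m\leq\e$. Together with Claim \ref{Claim: finite}, this shows that the sum is locally finite on the open set $\D\coloneqq\{P<1\}$. So $\Phi$ is tame on $\D$. Outside $\D$ we have $\Phi\geq1$, since the supremum defining $P$ is attained. Therefore $\B\coloneqq\{\Phi\leq1/2\}$ is closed, convex, and symmetric, and
\[ (1-\e)\B_\Y\subseteq\B\subseteq\D\subseteq\B_\Y. \]
Its Minkowski functional $\mu$ is a norm with $\n\leq\mu\leq(1-\e)^{-1}\n$. As $\Phi$ is continuous on $\D$, we have $\Phi(z/\mu(z))=1/2$ for all $z\neq0$.

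Let $\mu(y)=1$ and write $\Phi=G\circ T$ near $y$, as in the definition of tameness. Convexity gives $\langle\Phi'(y),y\rangle\geq\Phi(y)-\Phi(0)=1/2$. By the finite-dimensional implicit function theorem, the solutions $(v,t)$ of $G(v/t)=1/2$ near $(Ty,1)$ form the graph $t=h(v)$ of a $C^\infty$-smooth function. Since $\mu$ is continuous, $\mu=h\circ T$ near $y$. By homogeneity $\mu$ is tame away from $0$, which proves (iv).
\end{proof}

De Bernardi, del R\'{\i}o, Russo, and Somaglia \cite[Theorem B]{DDRS} proved that a normed space has a locally finite tiling by bounded convex bodies if and only if it has a polyhedral LFC norm. This has the following consequence.

\begin{corollary}
Every LUR renormable Banach space has a dense subspace with a locally finite tiling by bounded convex bodies. The space of Theorem \ref{Th B} has no such dense subspace.
\end{corollary}

\section{Partitions of unity}\label{Sec: partitions}
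In \cite{DHR}, bumps and partitions of unity are derived from a smooth norm. Theorem \ref{Th B} shows that this route is closed in general. We work directly with non-convex functions, which can be modified locally.

\begin{proposition}\label{Prop: Urysohn}
Let $A,B$ be disjoint closed subsets of a $\sigma$-discretely compact normed space $\Y$. There is a tame function $f\colon\Y\to[0,1]$ with $f=0$ on $A$ and $f=1$ on $B$.
\end{proposition}
\begin{proof}
Let $\K_m$ ($m\in\N$) be $r_m$-separated families of non-empty compact sets that together cover $\Y$. The sets $D_m\coloneqq\bigcup\K_m$ are closed. We construct closed sets $C_m$ and continuous functions $f_m\colon\Y\to[0,1]$, with $f_m$ tame at every point of $C_m$, such that
\begin{equation}\label{eq: induction}
C_{m-1}\cup D_m\subseteq\operatorname{int}C_m,\qquad f_m=f_{m-1}\text{ on }C_{m-1}\qquad(m\geq1).
\end{equation}
Start with $C_0\coloneqq A\cup B$ and a continuous $f_0$ that is $0$ near $A$ and $1$ near $B$. Once the construction is done, the function $f$ that equals $f_m$ on $C_m$ for every $m$ is as required, since the interiors of the sets $C_m$ cover $\Y$.

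Suppose that $C\coloneqq C_{m-1}$ and $f_{m-1}$ are given. Let $V\supseteq C$ be the open set where $f_{m-1}$ is tame, and fix $K\in\K_m$. The compact set $(K\cap C)-(K\setminus V)$ does not contain $0$, so some bounded operator $T\colon\Y\to\R^n$ has no zero on it. Then $T(K\cap C)$ and $T(K\setminus V)$ are disjoint compact subsets of $\R^n$. Composing $T$ with a smooth cut-off function, we obtain a tame $\chi_K\colon\Y\to[0,1]$ that equals $1$ on an open set $O_K\supseteq K\cap C$ and vanishes near $K\setminus V$.

The closed set $C\setminus O_K$ misses $K$. Choose $s_K\in(0,r_m/3)$ so that it also misses $W_K\coloneqq\{y\colon\dist(y,K)\leq s_K\}$. Take a continuous $\eta_K\colon\Y\to[0,1]$ that equals $1$ near $K$ and $0$ outside $W_K$. The sets $W_K$ are $r_m/3$-separated, so
\[ \chi\coloneqq1-\sum_{K\in\K_m}\eta_K\,(1-\chi_K) \]
is continuous with values in $[0,1]$. It agrees with $\chi_K$ near $K$. It equals $1$ near every point of $C$, because $C\cap W_K\subseteq O_K$ for each $K$.

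Put $f_m\coloneqq\chi f_{m-1}$. Near a point of $C$ it agrees with $f_{m-1}$. Near a point of $D_m\cap V$ it is a product of tame functions. Near a point of $D_m\setminus V$ it vanishes. Hence the open set where $f_m$ is tame contains the closed set $C\cup D_m$. By normality it contains a closed neighbourhood $C_m$ of that set, and \eqref{eq: induction} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th A}\textup{(i)} and \textup{(ii)}]
For (i), take $A=\{y\colon\|y\|\geq1\}$ and $B=\{0\}$.

For (ii), recall that every open cover of a metric space has a locally finite open refinement $\{U_i\}$ that is a countable union of uniformly discrete families \cite[proof of Theorem 4.4.1]{E}. By the shrinking lemma \cite[Theorem 1.5.18]{E} and normality, there are closed sets $F_i$ covering $\Y$ and open sets $G_i$ with $F_i\subseteq G_i\subseteq\overline{G_i}\subseteq U_i$. Proposition \ref{Prop: Urysohn} gives tame functions $g_i\geq0$ equal to $1$ on $F_i$ and to $0$ outside $G_i$. The functions $g_i/\sum_jg_j$ form the required partition of unity.
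\end{proof}

\section{\texorpdfstring{$C^1$}{C1}-smooth LUR norms}\label{Sec: LUR}
Clause (v) follows from (iv) by an averaging argument in the tradition of Asplund (see \cite[\S II.4]{DGZ}), for which we claim no originality.

\begin{proof}[Proof of Theorem \ref{Th A}\textup{(v)}]
It suffices to approximate an LUR norm $N$. Given $\e>0$, use (iv) to find $C^\infty$-smooth norms $N_m$ with $N\leq N_m\leq(1+\e/m)N$. Define a norm by
\[ F\coloneqq\Big(\sum_{m=1}^\infty2^{-m}N_m^2\Big)^{1/2}. \]
Then $N\leq F\leq(1+\e)N$. The derivatives of the functions $N_m^2$ are bounded on bounded sets, uniformly in $m$. So the differentiated series converges in $\Y^*$ uniformly on bounded sets, and $F$ is $C^1$-smooth.

Suppose that $Q_F(x,x_k)\to0$. Then $(x_k)$ is bounded. Since $Q_F=\sum_m2^{-m}Q_{N_m}$ has non-negative terms, $Q_{N_m}(x,x_k)\to0$ for every $m$. As $Q_{N_m}\to Q_N$ uniformly on bounded sets, we get $Q_N(x,x_k)\to0$, whence $x_k\to x$. Thus $F$ is LUR.
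\end{proof}

\section{Two examples}\label{Sec: examples}
Let $\kappa$ be $\omega$ or $\omega_1$, and put
\[ \theta\coloneqq\beth_\kappa,\qquad\lambda\coloneqq2^\theta. \]
Then $\theta$ has cofinality $\kappa$, and $2^\mu<\theta$ for all cardinals $\mu<\theta$. Moreover $\lambda^\theta=\lambda$, and $\operatorname{cf}\lambda>\theta$ by K\"onig's theorem. Both examples diagonalise against all disjoint families of length $\theta$. The tool is the following counting argument, of a kind that is standard for almost disjoint refinements (cf.\ \cite{BS}) and in Shelah's black box constructions.

\begin{lemma}\label{Lemma: selection}
Let $(D_\xi)_{\xi<\theta}$ be pairwise disjoint sets, and let $\mathcal{E}$ be a family of fewer than $\lambda$ sets, each of cardinality at most $\kappa$. There is $I\subseteq\theta$ of order type $\kappa$ such that
\[ |\{\xi\in I\colon D_\xi\cap E\neq\emptyset\}|<\kappa\qquad(E\in\mathcal{E}). \]
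\end{lemma}
\begin{proof}
The set $\bigcup_{\nu<\kappa}\{0,1\}^{\beth_\nu}$ has cardinality $\theta$, and we identify it with $\theta$. For $s\in\{0,1\}^\theta$ let $I_s\coloneqq\{s|_{\beth_\nu}\colon\nu<\kappa\}$. Every subset of $I_s$ of cardinality $\kappa$ determines $s$.

For $E\in\mathcal{E}$, the set $H_E\coloneqq\{\xi\colon D_\xi\cap E\neq\emptyset\}$ has cardinality at most $\kappa$. Hence $|I_s\cap H_E|=\kappa$ for at most $2^\kappa$ values of $s$. Since $|\mathcal{E}|\cdot2^\kappa<\lambda$, some $s$ satisfies $|I_s\cap H_E|<\kappa$ for all $E\in\mathcal{E}$. Let $I$ consist of the first $\kappa$ elements of $I_s$ in the order of $\theta$.
\end{proof}

\subsection{An LUR space with no fundamental biorthogonal system}
Here $\kappa=\omega$. We build a locally compact space by adding one point at a time, in the manner of Ostaszewski \cite{O}.

\begin{proposition}\label{Prop: example}
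There is a compact space $K$ whose Cantor--Bendixson derivative $K^{(\omega+1)}$ is empty and such that $C(K)\oplus\ell_1$ has no fundamental biorthogonal system. This Banach space has an LUR norm and no $C^1$-smooth norm.
\end{proposition}
\begin{proof}
List all $\theta$-sequences of pairwise disjoint, non-empty, countable subsets of $\lambda$ as $(D^\alpha_\xi)_{\xi<\theta}$ ($\alpha<\lambda$), each one occurring cofinally often. We define Hausdorff topologies on the sets $\Omega_\alpha\coloneqq\{\beta\colon\beta<\alpha\}$ ($\alpha\leq\lambda$), each space being an open subspace of the later ones. Every point $\beta$ receives an integer $h(\beta)\geq0$ and a countable compact open neighbourhood $V_\beta\subseteq\Omega_{\beta+1}$, with $h<h(\beta)$ on $V_\beta\setminus\{\beta\}$. At limit stages we take the topology generated by the earlier ones.

Given $\Omega_\alpha$, call $\alpha$ \emph{active} if all $D^\alpha_\xi$ are compact open subsets of $\Omega_\alpha$ and $h$ is bounded on their union, say by $n$. If $\alpha$ is not active, add it as an isolated point with $V_\alpha=\{\alpha\}$ and $h(\alpha)=0$. If it is active, Lemma \ref{Lemma: selection} gives a countably infinite $I_\alpha\subseteq\theta$ such that each $V_\beta$ ($\beta<\alpha$) meets $D^\alpha_\xi$ for only finitely many $\xi\in I_\alpha$. Put
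\[ V_\alpha\coloneqq\{\alpha\}\cup\bigcup_{\xi\in I_\alpha}D^\alpha_\xi,\qquad h(\alpha)\coloneqq n+1. \]
The basic neighbourhoods of $\alpha$ are obtained from $V_\alpha$ by omitting finitely many $D^\alpha_\xi$. They are compact, and the choice of $I_\alpha$ keeps the topology Hausdorff.

In $\Omega\coloneqq\Omega_\lambda$, every point has a countable base of compact open neighbourhoods. Let $K=\Omega\cup\{\infty\}$ be the one-point compactification. By induction $\Omega^{(n)}\subseteq\{h\geq n\}$, so $K^{(\omega+1)}=\emptyset$. Haydon and Rogers \cite{HR} proved that $C(K)$ has an LUR norm whenever $K^{(\omega_1)}=\emptyset$. As $\ell_1$ has an LUR norm but no $C^1$-smooth norm \cite{DGZ}, the same is true of $C(K)\oplus\ell_1$. Compact subsets of $\Omega$ are countable, so each $f\in C(K)$ equals $f(\infty)$ outside a countable set. Hence $C(K)$ has density at least $\lambda$.

Suppose that $C(K)\oplus\ell_1$ has a fundamental biorthogonal system, and normalise its functionals. Their values at any vector form a $c_0$-family, since this holds on a dense subspace. In particular, all but countably many of them vanish on $\ell_1$. Restricting to $C(K)$, we obtain non-zero measures $\p_\gamma$ ($\gamma<\lambda$) such that
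\begin{equation}\label{eq: c0}
(\langle\p_\gamma,f\rangle)_{\gamma<\lambda}\in c_0(\lambda)\qquad(f\in C(K)).
\end{equation}
They are purely atomic, as $K$ is scattered. Let $S_\gamma$ be the countable set of atoms of $\p_\gamma$ in $\Omega$. Applying \eqref{eq: c0} to the indicators of a countable base at a point, we see that each point of $\Omega$ lies in only countably many $S_\gamma$. Applying it to $f=1$, we see that only countably many $S_\gamma$ are empty. Since $\operatorname{cf}\lambda>\omega$, there are $n\in\N$, $\e>0$, a set $\Gamma\subseteq\lambda$ of cardinality $\lambda$, and points $p_\gamma\in S_\gamma$ such that
\[ h(p_\gamma)\leq n,\qquad|\p_\gamma(\{p_\gamma\})|>\e\qquad(\gamma\in\Gamma). \]

We recursively choose $\gamma_\xi\in\Gamma$ and compact open sets $D_\xi\subseteq\{h\leq n\}$, for $\xi<\theta$, so that $|\p_{\gamma_\xi}(D_\xi)|>\e$ and the sets $D_\xi\cup S_{\gamma_\xi}$ are pairwise disjoint. At stage $\xi$, the union $A$ of the earlier sets has cardinality less than $\theta$. By first countability, its closure in $\Omega$ satisfies $|\overline A|\leq|A|^\omega<\theta$. So some $\gamma=\gamma_\xi\in\Gamma$ has $S_\gamma\cap\overline A=\emptyset$. Take for $D_\xi$ a small enough compact open neighbourhood of $p_\gamma$ inside $V_{p_\gamma}\setminus\overline A$.

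Since $\operatorname{cf}\lambda>\theta$, the sequence $(D_\xi)_{\xi<\theta}$ is listed at some $\alpha$ with $\bigcup_\xi D_\xi\subseteq\Omega_\alpha$. This $\alpha$ is active, and
\[ |\p_{\gamma_\xi}(V_\alpha)|=|\p_{\gamma_\xi}(D_\xi)|>\e\qquad(\xi\in I_\alpha). \]
The $\gamma_\xi$ are distinct, so \eqref{eq: c0} fails for the indicator of $V_\alpha$.
\end{proof}

\subsection{A space with no smooth dense subspace}
From now on $\kappa=\omega_1$. Our starting point is the exhaustion argument of Day \cite{Day}, also used by Partington \cite{P}, which finds vectors at which a given norm behaves exactly like the supremum norm. A dense subspace may avoid all these vectors, and the property is normally destroyed by small perturbations. We therefore build a space in which certain sums of $\omega_1$ disjoint vectors are rigid. A suitable perturbation of such a sum is still an exact multiple of it on all but countably many summands. The exceptional summands can then be approximately cancelled within the dense subspace.

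Let $\Z$ be the space of those $x\in\ell_\infty(\lambda)$ whose support $\supp x\coloneqq\{x\neq0\}$ has cardinality at most $\omega_1$. Vectors are \emph{disjoint} if their supports are, and sums of disjoint vectors are taken pointwise. A \emph{block} is an element of $\Z$ whose range is exactly $\{-1,0,1\}$.

There are $\lambda$ sequences of length $\theta$ of pairwise disjoint blocks. List them as $(b^i_\xi)_{\xi<\theta}$ ($i<\lambda$). By Lemma \ref{Lemma: selection} we can recursively choose sets $I_i\subseteq\theta$ of order type $\omega_1$ so that, with $E_i\coloneqq\bigcup_{\xi\in I_i}\supp b^i_\xi$,
\begin{equation}\label{eq: ad}
\{\xi\in I_i\colon\supp b^i_\xi\cap E_j\neq\emptyset\}\text{ is countable whenever }j<i.
\end{equation}
Let $\X$ consist of all $x\in\Z$ that satisfy, for every $i<\lambda$, the following condition.
\begin{itemize}
\item[$(R_i)$] There are reals $L_i^+(x)$ and $L_i^-(x)$ such that, for all but countably many $\xi\in I_i$, we have $x=L_i^+(x)$ on $\{b^i_\xi=1\}$ and $x=L_i^-(x)$ on $\{b^i_\xi=-1\}$.
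\end{itemize}
The numbers $L_i^\pm(x)$ are unique, depend linearly on $x$, and are bounded by $\|x\|_\infty$ in absolute value.

\begin{fact}\label{Fact: X}
The space $\X$ has the following properties.
\begin{enumerate}[\upshape(a)]
\item It is a subalgebra of $\ell_\infty(\lambda)$ containing the finitely supported vectors. If $x\in\X$ and $g\colon\R\to\R$ is bounded with $g(0)=0$, then $g\circ x\in\X$.
\item It is closed under pointwise limits of bounded sequences. In particular, it is norm closed and contains the sum of every bounded disjoint sequence of its elements.
\item If $b^i_\xi\in\X$ for all $\xi\in I_i$, then $s_i\coloneqq\sum_{\xi\in I_i}b^i_\xi\in\X$.
\end{enumerate}
\end{fact}
\begin{proof}
Part (a) is immediate from the definition. For (b), let $(x_n)$ be bounded in $\X$ and converge pointwise to $x$. Then $x\in\Z$. Given $i$, discard the countably many $\xi\in I_i$ that are exceptional for some $x_n$. The remaining blocks show that the sequences $(L_i^\pm(x_n))_n$ converge and that their limits witness $(R_i)$ for $x$.

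For (c), we check $(R_j)$ for each $j$. If $j=i$, it holds with $L_i^\pm(s_i)=\pm1$. If $j>i$, it holds with $L_j^\pm(s_i)=0$, by \eqref{eq: ad} and because $\supp s_i=E_i$. If $j<i$, then \eqref{eq: ad} shows that $s_i$ agrees on $E_j$ with the sum of countably many of its summands. That sum lies in $\X$ by (b), and $(R_j)$ only involves values on $E_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th B}]\setcounter{step}{0}
The closed unital subalgebra $\X+\R\mathbf{1}$ of $\ell_\infty(\lambda)$ is isometric to a space $C(K)$. We use several times the elementary fact that a dense subspace meets every closed subspace of finite codimension in a dense subset of the latter. In particular, a dense subspace of $C(K)$ contains a dense subspace of $\X$. So it suffices to prove both conclusions for a dense subspace $\Y$ of $\X$ and an equivalent norm $N$ on $\Y$. Extend $N$ to $\X$ by continuity.

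Call $A\subseteq\lambda$ \emph{small} if $|A|<\theta$, and put $\X_A\coloneqq\{x\in\X\colon x=0\text{ on }A\}$. Countable unions of small sets are small, since $\operatorname{cf}\theta=\omega_1$.

\begin{step}\label{Step: approx}
For every small $A$ there is a small $A'\supseteq A$ with $\X_{A'}\subseteq\overline{\Y\cap\X_A}$.
\end{step}
Let $W\coloneqq\overline{\Y\cap\X_A}$ and $\mu\coloneqq2^{|A|+\omega_1}<\theta$. Restriction to $A$ embeds the vector space $\Y/(\Y\cap\X_A)$ in $\R^A$. Hence the image of $\Y$ in $\X/W$ has cardinality at most $\mu$. This image is dense, so $|\X/W|\leq\mu^\omega=\mu$.

If no $A'$ works, we can recursively choose $\mu^+$ disjoint vectors in $\X\setminus W$ of supremum norm one. Indeed, at each stage $A$ and the earlier supports cover at most $\mu$ points. Infinitely many of these vectors have the same image $v\neq0$ in $\X/W$. The sum of $n$ of them has supremum norm one and image $nv$, which is impossible for large $n$.

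\begin{step}\label{Step: stable}
Stabilisation of the norm.
\end{step}
For small $A$ let $c(A)\coloneqq\sup\{N(x)\colon x\in\X_A,\ \|x\|_\infty\leq1\}$. These numbers are bounded away from $0$ and do not increase as $A$ grows. Taking the union of a minimising sequence, we find a small $A_0$ at which $c$ attains its infimum. After rescaling $N$, we have $c(A)=1$ for all small $A\supseteq A_0$. In particular, $N\leq\n_\infty$ on $\X_{A_0}$. It follows that, for $x,v\in\X_{A_0}$,
\begin{equation}\label{eq: dagger}\tag{$\dagger$}
\|v\|_\infty\leq1\ \text{ and }\ v=x\text{ on }\supp x\quad\Longrightarrow\quad 2N(x)-1\leq N(v)\leq1.
\end{equation}
Indeed, $\|2x-v\|_\infty\leq1$, so $2N(x)\leq N(v)+N(2x-v)\leq N(v)+1$.

Call a block $b$ \emph{extremal} if $b\in\X_{A_0}$ and $N(b)=1$. We show that $\X_A$ contains an extremal block for every small $A\supseteq A_0$. If $x\in\X_A$ and $\|x\|_\infty\leq1$, then
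\[ \frac1n\sum_{k=0}^{n-1}\sgn(x)\,\mathbf{1}_{\{|x|>k/n\}}\longrightarrow x\quad\text{uniformly}, \]
and each summand lies in $\X_A$ by Fact \ref{Fact: X}(a). By convexity, $c(A)$ is therefore the supremum of $N$ over the $\{-1,0,1\}$-valued elements of $\X_A$. The same applies to every small superset of $A$.

Now start with a finitely supported block $x_0\in\X_A$. Choose $\{-1,0,1\}$-valued vectors $x_n\in\X_A$ ($n\geq1$), each disjoint from the previous ones, with $N(x_n)>1-1/n$. Then $\sum_{n\geq0}x_n$ is a block in $\X_A$, and it is extremal by \eqref{eq: dagger}.

\begin{step}\label{Step: exact}
For every small $A\supseteq A_0$ there are $z\in\Y\cap\X_A$ with $\|z\|_\infty=1$ and infinitely many disjoint extremal blocks $b$ such that $z=b$ on $\supp b$.
\end{step}
Take $A'$ from Step \ref{Step: approx}, and fix a map $w\colon\X_{A'}\to\Y\cap\X_A$ with $\|w(x)-x\|_\infty<1/4$ for all $x$. We recursively choose disjoint extremal blocks $b_\xi\in\X_{A'}$ ($\xi<\theta$) such that, writing $b_C\coloneqq\sum_{\eta\in C}b_\eta$,
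\begin{equation}\label{eq: avoid}
b_\xi\text{ is disjoint from }w(b_C)\text{ for every countable }C\subseteq\xi.
\end{equation}
Here $b_C\in\X_{A'}$ by Fact \ref{Fact: X}(b). At stage $\xi$ the set to be avoided has cardinality at most $|A'|+2^{|\xi|+\omega_1}<\theta$, so Step \ref{Step: stable} provides $b_\xi$.

The sequence $(b_\xi)_{\xi<\theta}$ equals $(b^i_\xi)_{\xi<\theta}$ for some $i<\lambda$. By Fact \ref{Fact: X}(c),
\[ s_i\in\X_{A'}\subseteq\overline{\Y\cap\X_A}, \]
and $s_i$ lies in the kernel of the bounded functional $L_i^++L_i^-$. Hence there is $y\in\Y\cap\X_A$ in the same kernel with $\|y-s_i\|_\infty<1/4$. Put $L\coloneqq L_i^+(y)=-L_i^-(y)$, so that $L>3/4$. Since $I_i$ has order type $\omega_1$, condition $(R_i)$ gives a countable initial segment $C$ of $I_i$ such that
\[ y=Lb_\xi\text{ on }\supp b_\xi\qquad(\xi\in I_i\setminus C). \]
By \eqref{eq: avoid}, $w(b_C)$ vanishes on all these supports. Outside their union we have $s_i=b_C$, and so
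\[ |y-w(b_C)|\leq|y-s_i|+|b_C-w(b_C)|<1/2<L \]
there. Thus $z\coloneqq(y-w(b_C))/L$ and the blocks $b_\xi$ ($\xi\in I_i\setminus C$) are as required.

\begin{step}Conclusion.\end{step}
By \eqref{eq: dagger}, every vector $z$ from Step \ref{Step: exact} has $N(z)=1$. Applying that step repeatedly, we obtain disjoint $z_n\in\Y\cap\X_{A_0}$ with $N(z_n)=\|z_n\|_\infty=1$. Another application of \eqref{eq: dagger} gives
\[ N\Big(\sum_{n=1}^ka_nz_n\Big)=\max_{n\leq k}|a_n|\qquad(k\in\N,\ a_n\in\R). \]
So $(\Y,N)$ contains $c_{00}$ isometrically. Already on $\spn\{z_1,z_2\}$, the norm is neither G\^ateaux smooth nor strictly convex.

Finally, let $z$ be as in Step \ref{Step: exact}, and suppose that $N$ is LFC at $z$ as a norm on $\Y$. Extend the corresponding operator to $T\colon\X\to\R^n$. Then $N(z+u)=1$ for all $u\in\Y\cap\ker T$ near $0$, and by density for all $u\in\ker T$ near $0$. Take $n+1$ of the blocks associated with $z$. Some non-trivial linear combination $u$ of them lies in $\ker T$. After scaling, $\|u\|_\infty=1$ and one of the blocks, say $b$, has coefficient $1$.

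For $t>0$, the vector $(z+tu)/(1+t)$ has supremum norm one and agrees with $b$ on $\supp b$. By \eqref{eq: dagger}, $N(z+tu)=1+t$. For small $t$ this is a contradiction, so $N$ is not LFC.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BS} B.~Balcar and P.~Simon, \emph{Disjoint refinement}, in: Handbook of Boolean algebras, Vol.~2, North-Holland, 1989.
\bibitem{DHR20} S.~Dantas, P.~H\'ajek, and T.~Russo, \emph{Smooth norms in dense subspaces of Banach spaces}, J. Math. Anal. Appl. \textbf{487} (2020), 123963.
\bibitem{DHR} S.~Dantas, P.~H\'ajek, and T.~Russo, \emph{Smooth and polyhedral norms via fundamental biorthogonal systems}, Int. Math. Res. Not. IMRN (2023); arXiv:2201.03379.
\bibitem{DHRp} S.~Dantas, P.~H\'ajek, and T.~Russo, \emph{Smooth norms in dense subspaces of $\ell_p(\Gamma)$ and operator ranges}, arXiv:2205.11282.
\bibitem{Day} M.~M.~Day, \emph{Strict convexity and smoothness of normed spaces}, Trans. Amer. Math. Soc. \textbf{78} (1955), 516--528.
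\bibitem{DDRS} C.~A.~De~Bernardi, H.~del~R\'{\i}o, T.~Russo, and J.~Somaglia, \emph{Polyhedral normed spaces: the structural theorem and locally finite tilings}, arXiv:2609.29279.
\bibitem{DFH} R.~Deville, V.~Fonf, and P.~H\'ajek, \emph{Analytic and polyhedral approximation of convex bodies in separable polyhedral Banach spaces}, Israel J. Math. \textbf{105} (1998), 139--154.
\bibitem{DGZ} R.~Deville, G.~Godefroy, and V.~Zizler, \emph{Smoothness and renormings in Banach spaces}, Longman, 1993.
\bibitem{E} R.~Engelking, \emph{General topology}, 2nd ed., Heldermann, 1989.
\bibitem{H} P.~H\'ajek, \emph{Smooth norms that depend locally on finitely many coordinates}, Proc. Amer. Math. Soc. \textbf{123} (1995), 3817--3821.
\bibitem{HJ} P.~H\'ajek and M.~Johanis, \emph{Smooth analysis in Banach spaces}, De Gruyter, 2014.
\bibitem{HMVZ} P.~H\'ajek, V.~Montesinos, J.~Vanderwerff, and V.~Zizler, \emph{Biorthogonal systems in Banach spaces}, Springer, 2008.
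\bibitem{Haydon} R.~Haydon, \emph{A counterexample to several questions about scattered compact spaces}, Bull. London Math. Soc. \textbf{22} (1990), 261--268.
\bibitem{HR} R.~Haydon and C.~A.~Rogers, \emph{A locally uniformly convex renorming for certain $C(K)$}, Mathematika \textbf{37} (1990), 1--8.
\bibitem{O} A.~J.~Ostaszewski, \emph{On countably compact, perfectly normal spaces}, J. London Math. Soc. (2) \textbf{14} (1976), 505--516.
\bibitem{P} J.~R.~Partington, \emph{Equivalent norms on spaces of bounded functions}, Israel J. Math. \textbf{35} (1980), 205--209.
\bibitem{Stone} A.~H.~Stone, \emph{Absolute $F_\sigma$ spaces}, Proc. Amer. Math. Soc. \textbf{13} (1962), 495--499.
\bibitem{V} J.~Vanderwerff, \emph{Fr\'echet differentiable norms on spaces of countable dimension}, Arch. Math. \textbf{58} (1992), 471--476.
\end{thebibliography}
\end{document}
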